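\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Def}{Definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\SL}{\operatorname{SL}}

\title[Corner removal, block-Toeplitz minors, GLS $\varphi$-map]
{Corner removal, block-Toeplitz minors, and
the Geiss-Leclerc-Schr\"oer $\varphi$-map of a shape module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of J. Scott's theorem that the
Geiss-Leclerc-Schr\"oer $\varphi$-map of type $\widehat{A_1}$ sends each
{\it shape module} to a minor of a block-Toeplitz matrix. The Taylor
coefficients of both functions obey one recursion, which removes a corner from
the shape. For the module this is seen from the last hyperplane of a
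composition series, and for the minor by differentiating a determinant.
The argument covers skew shapes as well.
\end{abstract}

\maketitle

\section*{Introduction:}

In \cite{Semi} and \cite{Rigid} C. Geiss, B. Leclerc, and J. Schr\"oer studied
functions $\varphi_M$ on a unipotent group which are built from the composition
series of a module $M$ over a preprojective algebra. Prompted by a conjecture
of \cite{BIRS} about the loop group of $\SL_2$, J. Scott \cite{Scott} attached a
module of type $\widehat{A_1}$ to each partition and proved that its function
is a minor of a block-Toeplitz matrix. Her proof cuts the variety of composition
series into Spaltenstein strata and analyzes each stratum by an induction on
columns, using maps with affine fibers. It then passes from standard tableaux to
chess tableaux, from these to non-crossing paths, and from paths to minors by
Lindstr\"om's lemma.

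We know of no other complete proof in the literature, but several works come
close. The analogue in finite type $A$ is \cite[Proposition 8.2]{Semi}, which is
proved with standard skew tableaux. In \cite{KM} the functions of certain rigid
modules, attached to reduced words, are identified with generalized minors; a
general shape module is not among these. Cerulli Irelli \cite{CI} and Haupt
\cite{Haupt} compute Euler characteristics of quiver Grassmannians and quiver
flag varieties from the torus fixed point formula \cite{BB}. Minors of periodic
matrices are expanded in tableaux by Lam and Pylyavskyy \cite{LP}, and tableaux
with a given parity sequence are counted by the Fock space representation of
$\widehat{\mathfrak{sl}}_2$, as used by Labelle and Dimitrov \cite{LD}. A second
proof of Scott's theorem could be assembled from these pieces: grade the module
so as to separate all boxes, apply the fixed point formula, identify the fixed
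flags with tableaux, and compare with a tableau expansion of the minor.

This paper compares the two sides directly, one box at a time. Two ideas are
borrowed. The first is that a $\C^*$-scaling forces an Euler characteristic to
vanish, which underlies \cite{BB}, \cite{CI}, and \cite{Haupt}. The second is
that Chevalley generators remove boxes, which is the familiar Fock space rule.
We need only an elementary instance of each, and we prove both. In particular
it is enough to rescale the rows of the shape and to watch a single hyperplane.
The proof of the main theorem uses no tableaux, paths, fixed point formula, or
representation theory of Lie algebras. Its only input from topology is that
the Euler characteristic is additive and is multiplicative on products.

Let $\Lambda$ be the complex path algebra of the quiver with vertices $0,1$ and
arrows $\alpha, \beta^* : 0 \to 1$ and $\beta, \alpha^* : 1 \to 0$, modulo the
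relations $\alpha^*\alpha = \beta\beta^*$ and $\beta^*\beta = \alpha\alpha^*$.
Write $e_d$ and $S_d$ for the idempotent and the one-dimensional module at the
vertex $d$. For a finite dimensional left $\Lambda$-module $M$ and a bit string
${\bf d} = (d_1, \dots, d_n)$, let $\F_{\bf d}(M)$ be the projective variety of
chains of submodules
\[ 0 = V_0 \subset V_1 \subset \cdots \subset V_n = M
\qquad \text{with} \qquad V_p/V_{p-1} \simeq S_{d_p} . \]
It is empty unless $n = \dim M$. Throughout, $\chi$ is the Euler characteristic
of compactly supported rational cohomology.

\begin{Def}[The $\varphi$-map]
For a bit string ${\bf i} = (i_1, \dots, i_k)$ put
\[ \varphi_M(a_1, \dots, a_k) \ := \ \sum_{{\bf j} \in \Z_{\geq 0}^k}
\chi\big( \F_{\bf i^j}(M) \big) \,
\frac{a_1^{j_1} \cdots a_k^{j_k}}{j_1! \cdots j_k!} \, , \]
where ${\bf i^j}$ consists of $j_1$ copies of $i_1$, followed by $j_2$ copies
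of $i_2$, and so on.
\end{Def}

Sections (1) and (2) fix the notation for shapes and their modules. Section (3)
proves the corner removal recursion for Euler characteristics. As a by-product
we obtain the following count, which for $\mu = \emptyset$ is
\cite[Theorem 1]{Scott}.

\begin{Thm}\label{thm:count}
Let $M$ be the module of skew shape $\lambda/\mu$ and parity $i$. For every bit
string ${\bf d}$, the number of standard tableaux of shape $\lambda/\mu$ with
parity string ${\bf d}$ is $\chi\big(\F_{\bf d}(M)\big)$.
\end{Thm}

Let $U_+$ be the group of all $g \in \SL_2(\C[t])$ whose value at $t=0$ is upper
unitriangular. It contains the one-parameter subgroups
\[ x_0(a) = \begin{pmatrix} 1 & 0 \\ at & 1 \end{pmatrix}, \qquad
x_1(a) = \begin{pmatrix} 1 & a \\ 0 & 1 \end{pmatrix} \qquad (a \in \C). \]
Section (4) recalls the block-Toeplitz minors $\Delta^{(i)}_{\mu,\lambda}$ and
shows that their derivatives along these subgroups obey the same recursion. In
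section (5) Taylor's formula then gives the main result:

\begin{Thm}\label{thm:main}
Let $M$ be the module of skew shape $\lambda/\mu$ and parity $i$. For every bit
string ${\bf i} = (i_1, \dots, i_k)$ and all $a_1, \dots, a_k \in \C$,
\[ \Delta^{(i)}_{\mu,\lambda}\big( x_{i_1}(a_1) \cdots x_{i_k}(a_k) \big)
\ = \ \varphi_M(a_1, \dots, a_k). \]
\end{Thm}

Scott's main theorem \cite[Theorem 2]{Scott} is the case in which
$\mu = \emptyset$, the string ${\bf i}$ alternates, and the parameters are
non-zero.

\section{Partitions and Corners:}

We identify a partition $\lambda = (\lambda_0 \geq \lambda_1 \geq \cdots)$ with
its set of boxes $(r,s)$, where $r \geq 0$ is the row and $0 \leq s < \lambda_r$
is the column. For the rest of the paper fix $i \in \{0,1\}$ and a partition
$\mu$. The letters $\lambda$ and $\nu$ denote partitions containing $\mu$, and
$\lambda/\mu$ is the set of boxes of $\lambda$ which are not in $\mu$.

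\begin{Def}
The {\bf parity} of the box $(r,s)$ is $r+s+i$ modulo $2$. A {\bf corner} of
$\lambda/\mu$ is a box $(r,s) \in \lambda/\mu$ such that neither $(r+1,s)$ nor
$(r,s+1)$ lies in $\lambda/\mu$. For $d \in \{0,1\}$ let $R_d(\lambda)$ be the
set of partitions obtained from $\lambda$ by removing one corner of
$\lambda/\mu$ of parity $d$.
\end{Def}

The corners are exactly the boxes whose removal leaves a partition containing
$\mu$. A corner is the last box of its row, so distinct corners lie in distinct
rows.

The following terms are needed only for Theorem \ref{thm:count}. A {\it standard
tableau} of shape $\lambda/\mu$ numbers the $n$ boxes by $1, \dots, n$ so that
rows and columns increase. Its {\it parity string} lists the parities of the
boxes in this order.

\section{The Module of a Shape:}

\begin{Def}[\cite{Scott}]
Let $M(\lambda)$ be the vector space with basis $v_{r,s}$ for
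$(r,s) \in \lambda/\mu$, and put $v_{r,s} = 0$ for all other pairs. Let $e_d$ act
as the coordinate projection onto the boxes of parity $d$, and define operators
on the basis by
\[ X v_{r,s} = v_{r-1,s} \, , \qquad Y v_{r,s} = v_{r,s-1} \, . \]
The {\bf module of skew shape $\lambda/\mu$ and parity $i$} is $M(\lambda)$ with
\[ \alpha = Xe_0, \qquad \beta = Xe_1, \qquad
\beta^* = Ye_0, \qquad \alpha^* = Ye_1 . \]
For $\mu = \emptyset$ it is called a {\bf shape module}.
\end{Def}

The relations of $\Lambda$ hold because $X$ and $Y$ commute and both reverse
parity. The submodules are the subspaces stable under $X$, $Y$, $e_0$, and
$e_1$. (The figure in \cite{Scott} exchanges the roles of $X$ and $Y$, which
does not affect any $\F_{\bf d}$.) Two facts can be read off the definition:

\begin{itemize}
\item[(a)] If $b \in \lambda/\mu$ is not a corner, then $v_b$ lies in the image
of $X$ or of $Y$.
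\item[(b)] If $b$ is a corner of parity $d$, then the other basis vectors span
the submodule $M(\lambda \setminus \{b\})$, and the quotient is $S_d$.
\end{itemize}

\section{Branching of Euler Characteristics:}

We use two standard properties of $\chi$, valid for locally compact Hausdorff
spaces with finite dimensional compactly supported cohomology, such as complex
varieties. If $A$ is closed in $Z$ then
$\chi(Z) = \chi(A) + \chi(Z \setminus A)$; also
$\chi(Z \times Z') = \chi(Z)\chi(Z')$. These follow from the long exact sequence
and the K\"unneth formula \cite[Chapter II]{Bredon}. In particular $\chi$ is
additive over a finite partition into locally closed subvarieties. Recall also
that $\chi(\R) = -1$ and $\chi(\R^2) = 1$.

\begin{Prop}\label{prop:chi}
For every bit string $(d_1, \dots, d_n)$ with $n \geq 1$,
\[ \chi\Big( \F_{(d_1, \dots, d_n)}\big(M(\lambda)\big) \Big) \ = \
\sum_{\nu \in R_{d_n}(\lambda)}
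\chi\Big( \F_{(d_1, \dots, d_{n-1})}\big(M(\nu)\big) \Big). \]
\end{Prop}

\begin{proof}
Given a chain $V$ in the variety on the left, write $V_{n-1} = \ker f$. The
linear form $f$ is unique up to a scalar. Call
$B = \{ b \in \lambda/\mu \mid f(v_b) \neq 0 \}$ the support of $V$. The
operators $X$, $Y$, and $e_{1-d_n}$ annihilate
$M(\lambda)/V_{n-1} \simeq S_{d_n}$, so $f$ vanishes on their images. By (a),
the support is therefore a non-empty set of corners of parity $d_n$. For each
such set $B$, the chains with support $B$ form a locally closed subvariety
$Z_B$, and the left side is $\sum_B \chi(Z_B)$.

Suppose $B = \{b\}$, and put $\nu = \lambda \setminus \{b\}$. By (b), a chain has
support $B$ exactly when $V_{n-1} = M(\nu)$, and
$Z_B \simeq \F_{(d_1, \dots, d_{n-1})}(M(\nu))$. These terms make up the right
side.

Suppose instead that $B$ contains two corners $b$ and $b'$, in rows $r < r'$. We
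show that $\chi(Z_B) = 0$. Put $m = r' - r$ and consider the morphism
\[ \rho : Z_B \longrightarrow \C^*, \qquad \rho(V) = f(v_b)/f(v_{b'}). \]
For $z \in \C^*$ let $h_z$ be the linear map which multiplies the basis vectors
in row $q$ by $z^q$, for every $q$. It commutes with $Y$, $e_0$, and $e_1$, and
$X h_z = z \, h_z X$. Hence it carries submodules to submodules with the same
dimension at each vertex, and so acts on chains of type $(d_1, \dots, d_n)$.
It replaces $f$ by $f h_z^{-1}$. Thus it preserves $Z_B$, and
\[ \rho(h_z V) = z^m \rho(V). \]
Cut $\C^*$ into the positive real ray and its complement. On either piece $A$
there is a continuous branch of $w^{1/m}$, and
$(w, V) \mapsto h_{w^{1/m}} V$ is a homeomorphism from
$A \times \rho^{-1}(1)$ onto $\rho^{-1}(A)$. The two pieces are homeomorphic to
$\R$ and $\R^2$, so
\[ \chi(Z_B) = (-1 + 1) \, \chi\big( \rho^{-1}(1) \big) = 0 . \qedhere \]
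\end{proof}

The recursion starts from the empty string. The variety $\F_{()}(M(\lambda))$
is a point if $M(\lambda) = 0$ and is empty otherwise, so
\begin{equation}\label{eq:chi0}
\chi\Big( \F_{()}\big(M(\lambda)\big) \Big) = \delta_{\lambda,\mu} .
\end{equation}

{\bf Proof of Theorem \ref{thm:count}:}
By Proposition \ref{prop:chi} and \eqref{eq:chi0}, the Euler characteristic
counts the ways to reach $\mu$ from $\lambda$ by successively removing corners
of parities $d_n, \dots, d_1$. Numbering the removed boxes $n, \dots, 1$
identifies these with the standard tableaux of parity string ${\bf d}$. \qed

\section{Branching of Block-Toeplitz Minors:}

For $g \in U_+$ let $T_g$ be the $\Z \times \Z$ matrix with entries
\[ T_g(2m + u, \, 2m' + u') = \text{the coefficient of $t^{m'-m}$ in $g_{uu'}$}
\qquad \big(m, m' \in \Z; \ u,u' \in \{1,2\}\big). \]
It is upper triangular, and $T_1$ is the identity matrix. Let $C_p(g)$ be its
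column of index $p$. Right multiplication by $x_1(a)$ adds $a$ times the first
column of $g$ to the second. Right multiplication by $x_0(a)$ adds $at$ times
the second column of $g$ to the first. In terms of $T_g$ this reads
\begin{equation}\label{eq:col}
C_p\big( g \, x_d(a) \big) \ = \
\begin{cases}
C_p(g) + a \, C_{p-1}(g) & \text{if } p - 1 \equiv d \pmod 2, \\
C_p(g) & \text{otherwise.}
\end{cases}
\end{equation}

\begin{Def}
Fix $N \geq 0$. For $\lambda \supseteq \mu$ with $\lambda_{N+1} = 0$ put
\[ \Delta_\lambda(g) \ = \ \Delta^{(i)}_{\mu,\lambda}(g) \ := \
\det \Big( T_g\big( \mu_q + i - q, \ \lambda_r + i - r \big)
\Big)_{0 \leq q, r \leq N} . \]
\end{Def}

The minor of \cite{Scott} is the one with the least admissible $N$. We prove
Theorem \ref{thm:main} for every admissible $N$, and we keep $N$ fixed when
boxes are removed from $\lambda$.

The row indices and the column indices both decrease strictly, and they form the
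same set only when $\lambda = \mu$. Hence
\begin{equation}\label{eq:det0}
\Delta_\lambda(1) = \delta_{\lambda,\mu} .
\end{equation}
For a function $F$ on $U_+$ which is a polynomial in the entries of $T_g$, define
\[ (D_d F)(g) \ := \ \frac{\partial}{\partial a}
F\big( g \, x_d(a) \big) \Big|_{a=0} . \]

\begin{Prop}\label{prop:det}
As functions on $U_+$,
\[ D_d \, \Delta_\lambda \ = \ \sum_{\nu \in R_d(\lambda)} \Delta_\nu . \]
\end{Prop}

\begin{proof}
Differentiate the determinant one column at a time. By \eqref{eq:col}, column
$r$ contributes only if $\lambda_r + i - r - 1 \equiv d \pmod 2$, that is, if
the position $(r, \lambda_r - 1)$ has parity $d$. Its contribution is then the
same determinant with $\lambda_r$ replaced by $\lambda_r - 1$. When
$(r, \lambda_r - 1)$ is a corner of $\lambda/\mu$, this is the corresponding term
$\Delta_\nu$. Otherwise there are two cases, and in both the new determinant
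vanishes.

If $\lambda_r > \mu_r$ and $\lambda_r = \lambda_{r+1}$, then $r < N$, and its
columns $r$ and $r+1$ are equal.

If $\lambda_r = \mu_r$, then its columns $r, \dots, N$ come from columns of $T_g$
of index less than $\mu_r + i - r$. Since $T_g$ is upper triangular, they vanish
in the rows $q = 0, \dots, r$. These $N - r + 1$ columns are thus supported on
$N - r$ rows, so they are linearly dependent.
\end{proof}

\section{Taylor Expansion and Conclusion:}

{\bf Proof of Theorem \ref{thm:main}:}
We claim that for every bit string $(d_1, \dots, d_n)$ and every
$\lambda \supseteq \mu$ with $\lambda_{N+1} = 0$,
\begin{equation}\label{eq:key}
\big( D_{d_1} \cdots D_{d_n} \Delta_\lambda \big)(1) \ = \
\chi\Big( \F_{(d_1, \dots, d_n)}\big(M(\lambda)\big) \Big).
\end{equation}
For $n = 0$ both sides are $\delta_{\lambda,\mu}$, by \eqref{eq:det0} and
\eqref{eq:chi0}. For $n \geq 1$, Propositions \ref{prop:det} and \ref{prop:chi}
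write each side as the sum over $\nu \in R_{d_n}(\lambda)$ of the same expression
for $\nu$ and $(d_1, \dots, d_{n-1})$. The claim follows by induction on $n$.

Let $F$ be a linear combination of the $\Delta_\nu$. Since
$x_d(a + a') = x_d(a) x_d(a')$, the $j$-th derivative of the polynomial
$a \mapsto F(g \, x_d(a))$ is $(D_d^{\,j} F)(g \, x_d(a))$. Taylor's formula gives
\[ F\big( g \, x_d(a) \big) \ = \
\sum_{j \geq 0} \big( D_d^{\,j} F \big)(g) \, \frac{a^j}{j!} \, . \]
Applying this to the factors $x_{i_k}(a_k), \dots, x_{i_1}(a_1)$ in turn yields
\[ \Delta_\lambda\big( x_{i_1}(a_1) \cdots x_{i_k}(a_k) \big) \ = \
\sum_{{\bf j} \in \Z_{\geq 0}^k}
\big( D_{i_1}^{\,j_1} \cdots D_{i_k}^{\,j_k} \Delta_\lambda \big)(1) \,
\frac{a_1^{j_1} \cdots a_k^{j_k}}{j_1! \cdots j_k!} \, . \]
By \eqref{eq:key} the right side is $\varphi_{M(\lambda)}(a_1, \dots, a_k)$. \qed

\begin{Rem}
Take $\lambda = (2,1)$, $\mu = \emptyset$, and $i = 1$. The only non-empty flag
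variety is $\F_{(1,0,0)} \simeq \mathbb{P}^1$. The proof of Proposition
\ref{prop:chi} cuts it into two points, one for each corner, and a copy of
$\C^*$ on which both corners lie in the support. For ${\bf i} = (1,0,1,0)$ we get
\[ \varphi_M = a_1(a_2 + a_4)^2 + a_3 a_4^2 , \]
which is the minor computed from five families of paths in
\cite[section 5]{Scott}.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{BB} A. Bia{\l}ynicki-Birula,
{\it On fixed point schemes of actions of multiplicative and additive groups},
Topology {\bf 12} (1973), 99--103.

\bibitem{Bredon} G. E. Bredon,
{\it Sheaf Theory}, 2nd ed., Graduate Texts in Mathematics 170, Springer, 1997.

\bibitem{BIRS} A. B. Buan, O. Iyama, I. Reiten, and J. Scott,
{\it Cluster structures for 2-Calabi-Yau categories and unipotent groups},
Compos. Math. {\bf 145} (2009), 1035--1079.

\bibitem{CI} G. Cerulli Irelli,
{\it Quiver Grassmannians associated with string modules},
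J. Algebraic Combin. {\bf 33} (2011), 259--276.

\bibitem{Semi} C. Geiss, B. Leclerc, and J. Schr\"oer,
{\it Semicanonical bases and preprojective algebras},
Ann. Sci. \'Ecole Norm. Sup. {\bf 38} (2005), 193--253.
Numbering as in arXiv:math/0402448.

\bibitem{Rigid} C. Geiss, B. Leclerc, and J. Schr\"oer,
{\it Rigid modules over preprojective algebras},
Invent. Math. {\bf 165} (2006), 589--632.

\bibitem{KM} C. Geiss, B. Leclerc, and J. Schr\"oer,
{\it Kac-Moody groups and cluster algebras},
Adv. Math. {\bf 228} (2011), 329--433.

\bibitem{Haupt} N. Haupt,
{\it Euler characteristics of quiver Grassmannians and Ringel-Hall algebras of
string algebras}, Algebr. Represent. Theory {\bf 15} (2012), 755--793.
Also arXiv:1002.3040, under the name N. Poettering.

\bibitem{LD} A. Labelle and S. Dimitrov,
{\it Chess tableaux, powers of two and affine Lie algebras},
arXiv:2211.10584.

\bibitem{LP} T. Lam and P. Pylyavskyy,
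{\it Total positivity in loop groups, I: Whirls and curls},
Adv. Math. {\bf 230} (2012), 1222--1271.

\bibitem{Scott} J. Scott,
{\it Block-Toeplitz determinants, chess tableaux, and the type $\widehat{A_1}$
Geiss-Leclerc-Schr\"oer $\varphi$-map}, arXiv:0707.3046.

\end{thebibliography}

\end{document}
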